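\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}

\DeclareMathOperator{\UW}{UW}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\tX}{\tilde X}
\newcommand{\tM}{\tilde M}

\begin{document}

\title{Homological width does not bound Urysohn width}
\author{Claude}
\date{Autonomous unpublished manuscript}

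\begin{abstract}
We construct closed orientable Riemannian $3$-manifolds of arbitrarily large Urysohn $1$-width in which every null-homologous $1$-cycle, with any coefficients, bounds within distance~$1$ of its support. Together with a simpler construction in higher degrees, this disproves a conjecture of Alpert, Balitskiy and Guth in every degree $k\ge1$. The proof unfolds a map to a graph into a tree-decomposition of a chordal graph that is invariant under deck transformations, and shows that this invariance forces a bag of large diameter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Measuring width by filling cycles}

A classical theorem of Alexandrov says that the dimension of a finite-dimensional compact metric space can be read off from its homology~\cite{Ale32}. In metric geometry, dimension has a quantitative counterpart. The \emph{Urysohn $k$-width} $\UW_k(X)$ of a metric space $X$ is the infimum of all $w$ such that $X$ has a continuous map to a $k$-dimensional simplicial complex whose fibres have diameter at most~$w$.

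Alpert, Balitskiy and Guth proposed a homological counterpart as well~\cite[\S3]{ABG24}. Given an abelian group $\Lambda$, the \emph{homological $k$-width} $\HW_k(X;\Lambda)$ is the infimum of all $w$ such that every null-homologous singular $k$-cycle in $X$ with coefficients in $\Lambda$ bounds in the $w$-neighbourhood of its support. They conjectured that Alexandrov's theorem has a quantitative version:

\begin{conjecture}[{\cite[\S3]{ABG24}}]\label{conj}
There is a constant $c_k$ such that $\UW_k(X)\le c_k\HW_k(X;\Q/\Z)$ for every path metric space $X$.
\end{conjecture}

The case $k=1$ goes back to a question of Gromov~\cite{Gro19} and is motivated by scalar curvature. Gromov and Lawson proved that, in a closed $3$-manifold of scalar curvature at least~$1$, every null-homologous curve bounds in its $2\pi$-neighbourhood~\cite[Theorem~10.7]{GL83}. Their deduction of a bound on the $1$-width from this filling property works for simply connected manifolds; see the discussion in~\cite{ABP25}. Liokumovich and Maximo obtained the bound in general by other means~\cite{LM23}.

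Integer coefficients are known not to suffice in Conjecture~\ref{conj}. An example of Berdnikov, modelled on the same idea as Pontryagin's surfaces, gives non-orientable surfaces with bounded $\HW_1(\,\cdot\,;\Z)$ and unbounded $\UW_1$~\cite[\S3]{ABG24}. Coefficients in $\Q/\Z$ exclude this example. In the positive direction, several local hypotheses are known to bound the $1$-width in terms of the first Betti number~\cite{BB21,ABG24,Isl26}. A different conjecture from~\cite{ABG24}, which concerns balls of small volume, was recently disproved in dimensions at least four by Kumar and Sen~\cite{KS26}.

Our main result is that no choice of coefficients works for $k=1$:

\begin{restatable}{mainresult}{MainOne}\label{thm:main}
For every $D>0$ there is a closed orientable Riemannian $3$-manifold $M$ such that $\UW_1(M)\ge D$, while $\HW_1(M;\Lambda)\le1$ for every abelian group $\Lambda$. There is also a compact $2$-dimensional polyhedron with a path metric that has these two properties.
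\end{restatable}

\noindent In particular, the filling property of Gromov and Lawson does not by itself bound the $1$-width of a $3$-manifold. The dimension in Theorem~\ref{thm:main} is best possible, since Conjecture~\ref{conj} holds for closed surfaces (Proposition~\ref{prop:true}).

\subsection{Invariant chordal graphs}

The method comes from structural graph theory. Diestel, Jacobs, Knappe and Kurkofka decompose a finite graph by finding a canonical tree-decomposition of a suitable cover and folding it along the covering map~\cite{DJKK}. Jacobs and Knappe proved that every connected, locally finite, chordal graph has a canonical tree-decomposition into cliques, and used folding to characterise the locally chordal graphs~\cite{JK25}. Thus chordal covers give rise to decompositions of the base into cliques.

We run this correspondence backwards. A map from a compact space to a graph unfolds, in a simply connected cover, to a tree-decomposition into cliques of a chordal graph that is invariant under the deck transformations. If the fibres of the map are small and the deck transformations move all points far, then the edges of this chordal graph are short. So we can bound $\UW_1$ from below by showing that every invariant chordal graph with certain short edges also has a long one.

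We force long edges with a \emph{scaffold} of height $n$. This is a finite pattern for gluing copies of $K_4$ along their edges, which we call \emph{links} and which have levels $0,\dots,n$. In each $K_4$, four links of some level $j-1$ form a cycle whose two diagonals have level $j$. The universal cover of the scaffold describes a tree of such cliques (see Section~\ref{sec:scaffolds} for the definitions).

\begin{restatable}{mainresult}{MainTwo}\label{thm:chordal}
For all integers $n\ge1$ and $\ell\ge2$ there is a finite scaffold of height $n$ and girth greater than $\ell$, with universal cover $T$ and deck group $F$, such that the following holds. Every $F$-invariant chordal graph on the points of $T$ that contains all links of level $0$ as edges also contains a link of level~$n$.
\end{restatable}

In degrees $k\ge2$ no such argument is needed. There, classical homotopy theory provides an obstruction that has no analogue for maps to graphs:

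\begin{restatable}{mainresult}{MainThree}\label{thm:higher}
For every $k\ge2$ and $D>0$ there is a compact polyhedron $X$ of dimension $k+2$ with a path metric such that $\UW_k(X)\ge D$, while $\HW_k(X;\Lambda)\le1$ for every abelian group~$\Lambda$.
\end{restatable}

\noindent Hence Conjecture~\ref{conj} is false for every $k\ge1$, even if the constant may depend on the dimension of $X$. The construction for Theorem~\ref{thm:higher} is essentially the first stage of the Edwards--Walsh resolution~\cite{Wal81}, on which Dranishnikov's solution of Alexandrov's problem is based~\cite{Dra88}.

\subsection{On the proof of Theorem~\ref{thm:main}}

We replace each link of level $j$ by a path of length $2j+2$, and each clique by a thin contractible $2$-complex. Every link then carries a height function, whose level sets we call \emph{walls}. The coefficient of any $2$-cell in a $2$-chain can be computed from the boundary of that chain on at most two walls and two further edges. We add shortcuts that make all walls small. This bounds the homological width.

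The shortcuts must not bring the two ends of a link of level $n$ close together. The main point is that the height functions of the two diagonals of a clique vary on almost disjoint sets, so that each is nearly constant on the walls of the other. This resembles Behrstock's inequality for subsurface projections~\cite{Beh06}, while the recursion on $4$-cycles resembles that of the diamond graphs~\cite{NR03}. Theorem~\ref{thm:chordal} now bounds the Urysohn width from below. Finally, we pass to the boundary of a $4$-dimensional thickening of our complex.

\subsection{Structure of the paper}

Section~\ref{sec:background} fixes notation and explains how open covers yield chordal graphs. We prove Theorem~\ref{thm:chordal} in Section~\ref{sec:chordal}, build the $2$-complex in Section~\ref{sec:complex}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:other} treats the remaining degrees and dimensions.

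\section{Background}\label{sec:background}

For algebraic topology we refer to~\cite{Hat02}.

\subsection{Open covers and cell complexes}

An open cover has \emph{multiplicity} at most $m$ if no point lies in more than $m$ of its members. We use the following standard description of width.

\begin{lemma}[{\cite[Lemma~0.8]{Gut17}}]\label{lem:cover}
A compact metric space has $\UW_k<D$ if and only if it has a finite open cover of multiplicity at most $k+1$ by sets of diameter less than $D$.
\end{lemma}

Let $X$ be a locally finite regular cell complex. We write $\dist$ for the distance between vertices in its $1$-skeleton. For a set $P$ of vertices, the \emph{open star} $\St(P)$ is the union of all open cells that have a vertex in $P$. Its compactly supported cohomology $H_c^*(\St(P);\Lambda)$ is computed by the finitely supported cellular cochains on these cells. An inclusion of open stars induces the map given by extension by zero.

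\subsection{From open covers to tree-decompositions}

A graph is \emph{chordal} if it has no induced cycle of length at least four. A \emph{tree-decomposition} of a graph $C$ assigns a \emph{bag} of vertices of $C$ to each node of a tree, so that every edge lies in a bag and the nodes whose bags contain a given vertex form a non-empty subtree. It is \emph{into cliques} if all bags are cliques. Given a group $F$ acting on $C$, it is \emph{$F$-canonical} if $F$ acts on the tree compatibly with the bags. Every graph with a tree-decomposition into cliques is chordal; see~\cite{Gav74} or~\cite[\S1.2]{JK25}.

\begin{lemma}\label{lem:unfold}
Let a group $F$ act by homeomorphisms on a connected, locally path-connected metric space $Y$ with $H_1(Y;\Z)=0$. Let $\cU$ be an $F$-invariant cover of $Y$ by connected open sets, of multiplicity at most $2$. Let $(R_x)_{x\in V}$ be an $F$-equivariant family of non-empty connected subsets of $Y$. Let $C$ be the graph on $V$ in which distinct $x,y$ are adjacent if some member of $\cU$ meets both $R_x$ and~$R_y$. Then $C$ is $F$-invariant and chordal.
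\end{lemma}

\begin{proof}
The nerve $N$ of $\cU$ is a connected graph. A locally finite partition of unity gives a map $\nu\colon Y\to N$ that sends each $U\in\cU$ into the union of the closed edges at $U$.

Suppose that $U_1\dots U_m$ is a cycle in $N$. Choose points $y_i\in U_i\cap U_{i+1}$, with indices modulo $m$, and join $y_{i-1}$ to $y_i$ by a path in $U_i$. Since $\nu(y_i)$ lies on the edge $U_iU_{i+1}$, the image under $\nu$ of the resulting loop is homotopic to our cycle. This contradicts $H_1(Y;\Z)=0$. So $N$ is a tree.

As $R_x$ is connected, the members of $\cU$ that meet it form a subtree of $N$. Hence the bags $\{x\in V: R_x\cap U\ne\emptyset\}$, for $U\in\cU$, form an $F$-canonical tree-decomposition of $C$ into cliques.
\end{proof}

\section{Invariant chordal graphs}\label{sec:chordal}

In this section we prove Theorem~\ref{thm:chordal}.

\subsection{Scaffolds}\label{sec:scaffolds}

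We write $+$ and $-$ for the signs $+1$ and $-1$. A \emph{scaffold of height $n$} is a connected bipartite graph, whose two kinds of nodes are called \emph{links} and \emph{squares}, with the following additional structure.
\begin{itemize}
\item Every link has a \emph{level} in $\{0,\dots,n\}$, and every square has a level in $\{1,\dots,n\}$.
\item A square of level $j$ has exactly six neighbours. These are a first \emph{diagonal} $d$ and a second diagonal $d'$, both of level $j$, and four \emph{sides} $g_{ab}$ of level $j-1$, indexed by $a,b\in\{+,-\}$.
\item Every link is a side of at most one square, its \emph{parent}.
\end{itemize}
A step from a link to a square of which it is a diagonal, or from a square to one of its sides, is \emph{descending}. A node is \emph{below} a link $f$ if it can be reached from $f$ by zero or more descending steps.

Let $B$ be a finite scaffold. Its universal cover $T$ is a locally finite tree that inherits the structure of a scaffold, and the deck group $F$ preserves this structure. Give every link $f$ of $T$ two \emph{ends} $f^-$ and $f^+$. For every square and all $a,b$, identify
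\[
g_{ab}^-\ \text{ with }\ d^{\,a}\qquad\text{and}\qquad g_{ab}^+\ \text{ with }\ (d')^{b}.
\]
The resulting equivalence classes of ends are the \emph{points} of $T$. We regard each link as an edge between the points that contain its ends.

Since $T$ is a tree, the six links at any square form a $K_4$, in which the sides form a $4$-cycle and the diagonals are its chords. The graph of all links is obtained by gluing these cliques along edges in the pattern of $T$. So it is chordal, and $T$ indexes an $F$-canonical tree-decomposition of it into cliques. Folding this decomposition as in~\cite{DJKK,JK25} recovers~$B$.

\subsection{Proof of Theorem~\ref{thm:chordal}}

Let us restate the theorem:

\MainTwo*

Call a set $A$ of links of a scaffold \emph{evasive} if it contains all links of level $n$, no link of level~$0$, and at least one side of every square both of whose diagonals lie in $A$. The next lemma uses Erd\H{o}s's deletion method~\cite{Erd59}.

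\begin{lemma}\label{lem:random}
For all $n\ge1$ and $\ell\ge2$ there is a finite scaffold of height $n$ and girth greater than $\ell$ that has no evasive set.
\end{lemma}

\begin{proof}
Put $\rho_n=1$ and $\rho_{j-1}=\rho_j^2/16$, and fix an integer $t\ge 8/\rho_0^2$. Let $N$ be large, and let $L_n$ be a set of $N$ links of level $n$. For $j=n,\dots,1$ in turn, create $m_j=t|L_j|$ squares of level $j$, each with four new sides. Let $L_{j-1}$ be the set of these $4m_j$ sides. Choose both diagonals of every square of level $j$ uniformly at random from $L_j$, making all choices independently.

Consider a set $A\subseteq L_j$ with $j\ge1$ and $|A|\ge\rho_j|L_j|$. By Chernoff's bound, the probability that fewer than $\rho_j^2m_j/2$ squares have both diagonals in $A$ is at most $\exp(-\rho_j^2m_j/8)\le\exp(-|L_j|)$. There are at most $2^{|L_j|}$ such sets. So with probability tending to $1$ as $N\to\infty$, this happens for no $j$ and no~$A$.

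The edges between squares and their sides form a forest with $O(N)$ components, each with at most five nodes. Here the implied constants may depend on $n$, $\ell$ and $t$. A cycle that uses $s\le\ell$ random edges consists of these edges and $s$ possibly trivial paths in the forest. There are $O(N^s)$ candidates for such a cycle, and each is present with probability at most $N^{-s}$. Thus the expected number of cycles of length at most $\ell$, including pairs of parallel edges, is $O(1)$.

Fix an outcome that has the property from the second paragraph and at most $\sqrt N$ such cycles. Delete a square from each of these cycles, keeping all links. Suppose that the remaining graph has an evasive set $A$. We show by downward induction that $|A\cap L_j|\ge\rho_j|L_j|$ for all $j$. This holds for $j=n$. If it holds for some $j\ge1$, then at least
\[
\rho_j^2m_j/2-\sqrt N\ \ge\ \rho_j^2m_j/4\ =\ \rho_{j-1}|L_{j-1}|
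\]
remaining squares of level $j$ have both diagonals in $A$. Each of them has a side in $A$, and these sides are distinct. This completes the induction. For $j=0$ we find that $A$ meets $L_0$, a contradiction.

If every component of the remaining graph had an evasive set, their union would be evasive. So some component is the required scaffold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Let $B$ be given by Lemma~\ref{lem:random}. Suppose that $C$ is an $F$-invariant chordal graph on the points of $T$ that contains all links of level $0$ and none of level $n$. The set of links of $T$ that are not edges of $C$ is $F$-invariant, so it is the preimage of a set $A$ of links of $B$. If a square of $B$ had both diagonals but no side in $A$, then the sides of any of its lifts would form an induced $4$-cycle in $C$. Hence $A$ is evasive, a contradiction.
\end{proof}

\section{A 2-complex modelled on a scaffold}\label{sec:complex}

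Fix $n\ge6$. Let $B$ be a scaffold given by Theorem~\ref{thm:chordal} for $\ell=4n(n+2)$, with universal cover $T$ and deck group $F$. From now on, links and squares are those of $T$.

\subsection{Spines and cells}

\begin{construction}\label{con:K}
For every link $f$ of level $j$, take a path with vertices $(f,p)$ for $p=-j-1,\dots,j+1$, in this order. This is the \emph{spine} of $f$. We identify the ends $f^\pm$ with the vertices $(f,\pm(j+1))$, and we keep distinct spines disjoint.

Let $S$ be a square of level $j$ with diagonals $d,d'$. For every side $g=g_{ab}$ and $p=0,\dots,j$, add two edges, called \emph{rungs} of the first and second kind:
\[
\text{from } (g,-p) \text{ to } (d,a(p+1)),\qquad\text{and}\qquad\text{from } (g,p)\text{ to } (d',b(p+1)).
\]
Two rungs of the same kind for the same side and consecutive values of $p$ form a $4$-cycle with two spine edges. Attach a $2$-cell along each such cycle, and call it a \emph{strip cell} of $S$. Finally, write $z_{ab}=(g_{ab},0)$, $u_a=(d,a)$ and $u'_b=(d',b)$. Attach three \emph{hexagons} $\sigma_+,\sigma_-,\sigma_0$ along the cycles
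\[
\sigma_b:\ (d,0),\,u_+,\,z_{+b},\,u'_b,\,z_{-b},\,u_-\quad(b=\pm),
\qquad
\sigma_0:\ (d',0),\,u'_+,\,z_{++},\,u_+,\,z_{+-},\,u'_-.
\]
Let $Q_S$ be the union of these rungs and cells with the six spines at $S$. Let $K$ be the union of all spines and all $Q_S$.
\end{construction}

Note that every edge in the spine of a side of $S$ lies in exactly one strip cell of $S$, and in no hexagon of~$S$.

\begin{lemma}\label{lem:contractible}
The complex $K$ is contractible.
\end{lemma}

\begin{proof}
The three hexagons of a square $S$ form a disc. The strip cells of $S$ form four rectangles, one for each end of a diagonal. These are attached to the disc along the paths $z_{a+}u_az_{a-}$ and $z_{+b}u'_bz_{-b}$, and they are otherwise disjoint. So $Q_S$ is contractible. As $T$ is a tree, $K$ arises from one spine by successively attaching complexes $Q_S$, each along a single spine.
\end{proof}

\subsection{Heights and walls}

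Given a square $S$ and a neighbouring link $f$, let $K(S,f)$ be the union of the spines and complexes $Q_{S'}$ of all the nodes in the component of $T-S$ that contains $f$. The vertex sets of the six complexes $K(S,f)$ partition that of $K$. If $f$ has a parent $S$, put $K_f=K(S,f)$. Otherwise put $K_f=K$; this applies to all links of level $n$.

We define a \emph{height function} $h_f$ on the vertices of $K_f$, by induction on the level of $f$. On the spine of $f$ put $h_f(f,p)=p$. For every square $S$, with diagonals $d,d'$ and sides $g=g_{ab}$, put
\begin{equation}\label{eq:h}
\begin{aligned}
h_d&=a\max\{1-h_g,0\}\ \text{ on }K_g,&\qquad h_d&=0\ \text{ on }K(S,d'),\\
h_{d'}&=b\max\{1+h_g,0\}\ \text{ on }K_g,& h_{d'}&=0\ \text{ on }K(S,d).
\end{aligned}
\end{equation}
This assigns exactly one value $h_f$ to every vertex of $K_f$.

\begin{lemma}\label{lem:heights}
The height functions have the following properties.
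\begin{enumerate}
\item\label{h:lip} Along every edge of $K_f$, the function $h_f$ changes by at most $1$. If it does change, then the edge lies in the spine of $f$ or in $Q_S$ for a square $S$ below $f$.
\item\label{h:below} If a link $g$ is below $f$, then $K_g\subseteq K_f$, and $h_f=\varphi\circ h_g$ on $K_g$ for some $1$-Lipschitz map $\varphi\colon\Z\to\Z$.
\item\label{h:cross} Let $d,d'$ be the diagonals of a square $S$, in either order. If $h_{d'}$ changes along an edge of $K_{d'}$ that does not lie in $K(S,d')$, then this edge lies in $K_d$, and $|h_d|\le2$ at both its endvertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~\ref{h:below} follows by iterating~\eqref{eq:h}. Statement~\ref{h:lip} follows from~\eqref{eq:h} by induction on the level, once we have checked the rungs of a square that has $f$ as a diagonal. Say that $f$ is the first diagonal; the other case is symmetric. On a rung of the first kind, $h_f$ takes the value $a(p+1)$ at both endvertices. On a rung of the second kind, it takes the values $a\max\{1-p,0\}$ and $0$, where $p\ge0$.

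For~\ref{h:cross}, note that the edge does not lie in $K(S,d)$, where $h_{d'}$ vanishes. So it is a rung of $S$ or lies in $K_g$ for a side $g$, and thus it lies in $K_d$. One of its endvertices, $v$ say, has $h_{d'}(v)\ne0$. If $v$ is on the spine of $d'$, then $h_d(v)=0$. Otherwise $v$ lies in some $K_g$, and~\eqref{eq:h} gives $|h_d(v)|\le1$. Now apply~\ref{h:lip}.
\end{proof}

For every edge $(f,p)(f,p+1)$ of a spine, the \emph{wall} $W(f,p)$ is the set of all edges of $K_f$ at whose endvertices $h_f$ takes the values $p$ and $p+1$. The \emph{vertices} of a wall are the endvertices of its edges. By Lemma~\ref{lem:heights}\,\ref{h:lip}, they lie on the spines of links at distance at most $2n$ from $f$ in $T$. In particular, every wall is finite, and every vertex belongs to only finitely many walls.

\begin{lemma}\label{lem:walls}
Let $e$ be a link of level $n$. The values of $h_e$ on the vertices of any wall differ by at most~$4$.
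\end{lemma}

\begin{proof}
Consider a wall $W=W(f,p)$. If $f$ is below $e$, the claim follows from Lemma~\ref{lem:heights}\,\ref{h:below}.

Otherwise, follow the path in $T$ from $e$ to $f$ for as long as it is descending. We cannot stop at a link, since $e$ has no parent and every other link on this segment was entered from its only parent. So we stop at a square $S$, which the path enters through one diagonal, $d$ say, and leaves through the other, $d'$. By Lemma~\ref{lem:heights}\,\ref{h:below}, the function $h_e$ is a $1$-Lipschitz function of $h_d$ on $K_d$. Hence it suffices to show that every edge of $W$ lies in $K_d$ and has $|h_d|\le2$ at both endvertices.

This is clear for the edges in $K(S,d')$, where $h_d=0$. If $S$ is not below $f$, then all nodes below $f$ lie in the component of $T-S$ that contains $d'$. In this case all edges of $W$ lie in $K(S,d')$, by Lemma~\ref{lem:heights}\,\ref{h:lip}. If $S$ is below $f$, then so is $d'$, and $h_f$ is a function of $h_{d'}$ on $K_{d'}$. Every edge of $W$ outside $K(S,d')$ lies in $K_{d'}$, so $h_{d'}$ changes along it, and Lemma~\ref{lem:heights}\,\ref{h:cross} applies.
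\end{proof}

\subsection{Shortcuts}

Obtain $\tX$ from $K$ as follows. For every two distinct vertices that belong to a common wall, add a new path of length $2$ between them, a \emph{shortcut}. No $2$-cells are added. The complex $\tX$ is locally finite, and $F$ acts on it with finitely many orbits of cells.

For a point $x$ of $T$, let $P_x$ consist of the ends in $x$ and the middle vertices of the spines of level $0$ that have an end in $x$. The rungs with $p=j$ in Construction~\ref{con:K} join precisely those ends which were identified in Section~\ref{sec:scaffolds}. So $P_x$ spans a connected subgraph of $K$. If $xy$ is a link of level $0$, then $P_x$ meets $P_y$.

\begin{proposition}\label{prop:X}
The complex $\tX$ has the following properties.
\begin{enumerate}[label={\normalfont(X\arabic*)}]
\item\label{X1} We have $\dist(v,\gamma v)>n$ for every vertex $v$ and every $\gamma\in F\smallsetminus\{1\}$.
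\item\label{X2} If $xy$ is a link of level $n$, then $\dist(P_x,P_y)\ge n$.
\item\label{X3} For every $2$-cell $\sigma$ there is an integral $1$-cochain $\omega_\sigma$ whose coboundary is the indicator cochain of $\sigma$. It is supported on finitely many edges of $K$, whose endvertices have distance at most $3$ from the vertex set of $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{X1}: Every edge of $K$, and every shortcut, joins the spines of links at distance at most $4n$ in $T$. Since $\gamma$ moves every node of $T$ by more than $4n(n+2)$, it moves every vertex of $K$ by more than $n+2$. Every other vertex has a neighbour in $K$.

\ref{X2}: Let $e$ be this link, say with $e^+\in x$ and $e^-\in y$. Every end of a link is identified directly with at most one end of a higher level. So all ends in $x$ are reached from $e^+$ along rungs that lead from a diagonal $d$ below $e$ to a side. On such a rung $h_d$ is constant, and hence so is $h_e$. Thus $h_e\ge n$ on $P_x$, and similarly $h_e\le-n$ on $P_y$. By Lemmas~\ref{lem:heights} and~\ref{lem:walls}, the function $h_e$ changes by at most $1$ along an edge of $K$, and by at most $4$ along a shortcut, which has length~$2$. This gives $\dist(P_x,P_y)\ge n$.

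\ref{X3}: First let $\sigma$ be a strip cell of a square $S$. It contains an edge $\varepsilon=(g,p)(g,p+1)$ for a side $g$ of $S$. On $K_g$, let $\omega$ be the coboundary of the indicator function of $\{h_g\le p\}$. Extend $\omega$ by zero to $\tX$. Its support is the wall $W(g,p)$, and $\delta\omega$ vanishes on all $2$-cells of $K_g$. Any other $2$-cell with an edge in $K_g$ is a cell of $S$, and that edge lies in the spine of $g$. The only edge of this spine in $W(g,p)$ is $\varepsilon$, and the only cell of $S$ that contains $\varepsilon$ is $\sigma$. So we may take $\omega_\sigma=\pm\omega$. Because of the shortcuts, all vertices of $W(g,p)$ have distance at most $2$ from each endvertex of $\varepsilon$.

Next, the rung $z_{-b}u_-$ lies only in $\sigma_b$ and in one strip cell, whose edge $\varepsilon$ is incident with $z_{-b}$. So we obtain $\omega_{\sigma_b}$ as a signed sum of the indicator of this rung and the cochain of that strip cell. Similarly, the rung $z_{++}u_+$ lies only in $\sigma_0$, in $\sigma_+$ and in one strip cell, and this yields $\omega_{\sigma_0}$. The distance bound holds because $z_{-b}$ lies on $\sigma_b$, while $z_{++}$ lies on $\sigma_0$ and $z_{-+}$ has a neighbour on $\sigma_0$.
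\end{proof}

Put $X=\tX/F$. By~\ref{X1}, this is a finite regular $2$-complex, and $\tX\to X$ is a covering in which distinct lifts of a vertex have disjoint open stars. Summing cochains over the orbits of $F$ shows that~\ref{X3} holds in $X$ as well.

\section{The widths of the examples}\label{sec:main}

We now turn to our main result:

\MainOne*

We treat both kinds of example at once, by isolating the properties that they share.

\subsection{Models and their widths}

Let $M$ be a compact path metric space with a continuous surjection $r\colon M\to X$. Let $\tM\to M$ be the pull-back of the covering $\tX\to X$, with the lifted path metric, and write $r$ also for the induced map $\tM\to\tX$. We call $M$ a \emph{$c$-model} if the following two conditions hold.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} The sets $r^{-1}(\St(v))$, for vertices $v$ of $X$, have diameter at most $c$. Every open ball of radius $1/c$ in $M$ lies in one of them.
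\item\label{M2} Let $U=\St(P)$ for a set $P$ of vertices of $X$ or of $\tX$. If $U$ is connected, then so is $r^{-1}(U)$. For every abelian group $\Lambda$ there is an exact sequence
\[
H^2_c(U;\Lambda)\longrightarrow H_1(r^{-1}(U);\Lambda)\xrightarrow{\ r_*\ }H_1(U;\Lambda),
\]
which is natural with respect to inclusions of such sets $U$.
\end{enumerate}

\begin{lemma}\label{lem:upper}
Every $c$-model $M$ satisfies $\HW_1(M;\Lambda)\le17c$ for every abelian group $\Lambda$.
\end{lemma}

\begin{proof}
All homology in this proof has coefficients in $\Lambda$. Let $z$ be a null-homologous $1$-cycle in $M$. Let $V_0$ be the set of vertices $v$ of $X$ such that $r^{-1}(\St(v))$ meets the support of $z$. Let $V_i$ be the set of vertices at distance at most $i$ from $V_0$, and put $U_i=\St(V_i)$. Recall that any two vertices of a cell have distance at most $3$.

The closure of $U_0$ is a subcomplex with vertices in $V_3$. In this subcomplex, $r_*z$ is homologous to a cellular cycle $z'$. We have $z'=\partial q$ for some cellular $2$-chain $q$ of $X$. By~\ref{X3}, the coefficient of a $2$-cell $\sigma$ in $q$ is
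\[
\langle\delta\omega_\sigma,q\rangle=\langle\omega_\sigma,z'\rangle .
\]
If this is non-zero, then $\sigma$ has a vertex in $V_6$, and so all its vertices lie in $V_9$. Hence $r_*z$ is null-homologous in $U_9$.

By~\ref{M2}, the class of $z$ in $H_1(r^{-1}(U_9))$ comes from $H^2_c(U_9)$. Every $2$-cell $\sigma$ of $U_9$ has its vertices in $V_{12}$, so $\omega_\sigma$ is supported in $U_{15}$. Therefore the map $H^2_c(U_9)\to H^2_c(U_{15})$ is zero. By naturality, $z$ bounds in $r^{-1}(U_{15})$. Stars of adjacent vertices meet, so~\ref{M1} shows that every point of this set has distance at most $16c$ from the support of~$z$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $n>6cD+6$, then every $c$-model $M$ satisfies $\UW_1(M)\ge D$.
\end{lemma}

\begin{proof}
We first compare distances in $\tM$ and $\tX$. Let $s\in r^{-1}(\St(v))$ and $s'\in r^{-1}(\St(v'))$ be points of $\tM$. Cut a shortest path between them into at most $c\,d_{\tM}(s,s')+1$ pieces of length less than $1/c$. By~\ref{M1}, the image of each piece lies in the open star of a single vertex of $\tX$. Vertices whose stars meet have distance at most $3$, so
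\begin{equation}\label{eq:compare}
\dist(v,v')\le3c\,d_{\tM}(s,s')+6.
\end{equation}
By~\ref{X1}, it follows that every $\gamma\in F\smallsetminus\{1\}$ moves every point of $\tM$ by at least $2D$.

Let $U=\St(V(K))$ be the complement in $\tX$ of the middle vertices of the shortcuts. It deformation retracts to $K$, so it is contractible by Lemma~\ref{lem:contractible}. Moreover, $H^2_c(U;\Z)=0$ by~\ref{X3}. By~\ref{M2}, the open set $Y=r^{-1}(U)$ is connected and has $H_1(Y;\Z)=0$. For every point $x$ of $T$, the set $R_x=r^{-1}(\St(P_x))\subseteq Y$ is connected, again by~\ref{M2}.

Suppose that $\UW_1(M)<D$, and take an open cover of $M$ as in Lemma~\ref{lem:cover}. For each of its members, intersect its preimage in $\tM$ with $Y$ and pass to the components. This yields an $F$-invariant cover $\cU$ of $Y$ by connected open sets, of multiplicity at most $2$. Each original member lies in an open ball of radius $D$, whose preimage is a disjoint union of open balls of radius $D$ in $\tM$. So any two points in a member of $\cU$ have distance less than $2D$.

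Lemma~\ref{lem:unfold} now provides an $F$-invariant chordal graph $C$ on the points of $T$. It contains every link $xy$ of level $0$, because $R_x$ meets $R_y$. By Theorem~\ref{thm:chordal}, it contains a link $xy$ of level~$n$. Thus some member of $\cU$ meets both $R_x$ and $R_y$. By~\eqref{eq:compare} we obtain $\dist(P_x,P_y)\le6cD+6<n$, which contradicts~\ref{X2}.
\end{proof}

\subsection{Two models}

Give $X$ the path metric in which all edges have length $1$ and all $2$-cells are regular Euclidean polygons.

\begin{lemma}\label{lem:modelX}
With $r$ the identity, $X$ is a $c$-model for a constant $c$ that does not depend on $n$.
\end{lemma}

\begin{proof}
Condition~\ref{M2} holds with the zero map, and open stars of vertices have diameter at most~$4$. For a vertex $v$, let $\theta_v$ be the function that is affine on the simplices of the barycentric subdivision and has the following value at the barycentre of a cell with $m$ vertices: $1/m$ if $v$ is one of them, and $0$ otherwise. The $\theta_v$ form a partition of unity, and $\theta_v$ vanishes outside $\St(v)$. As the cells have only finitely many shapes, these functions are Lipschitz with an absolute constant. At every point, one of them is at least $1/6$. This gives~\ref{M1}.
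\end{proof}

The metric in the next lemma is obtained by pulling back along a map with connected preimages, in the spirit of Ferry and Okun~\cite{FO95}.

\begin{lemma}\label{lem:modelM}
There is a closed orientable Riemannian $3$-manifold that is a $20$-model.
\end{lemma}

\begin{proof}
Triangulate $X$ and map it simplexwise linearly to $\R^4$, with the vertices in general position. This is an embedding except for finitely many double points in the interiors of triangles. Hence a thin regular neighbourhood of the image of the $1$-skeleton contains a copy of a neighbourhood of the $1$-skeleton in $X$. The rest of $X$ consists of discs attached along disjoint knots in its boundary. Attaching a $2$-handle along each of these knots gives an orientable PL $4$-manifold that contains $X$ in its interior.

Let $N$ be a regular neighbourhood of $X$ in this manifold, and put $M=\partial N$. Then $N$ is the mapping cylinder of a surjection $r\colon M\to X$; see~\cite[Chapter~3]{RS72} for regular neighbourhoods. For an open set $U\subseteq X$, the part $N_U$ of the cylinder over $U$ is an oriented $4$-manifold with boundary $r^{-1}(U)$, and it properly deformation retracts to $U$. Poincar\'e--Lefschetz duality gives isomorphisms
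\[
H_i(N_U,\partial N_U;\Lambda)\cong H_c^{4-i}(N_U;\Lambda)\cong H_c^{4-i}(U;\Lambda),
\]
which are natural in $U$. These groups vanish for $i\le1$, since $\dim U\le2$. So the long exact sequence of the pair $(N_U,\partial N_U)$ yields~\ref{M2}. The same argument applies over $\tX$.

It remains to find the metric. Give $M$ a smooth structure. The sets $M_v=r^{-1}(\St(v))$, for $v\in V(X)$, are connected and form an open cover of multiplicity at most $6$. Let $\theta^0\colon M\to\R^{V(X)}$ be a smooth partition of unity subordinate to this cover. Choose a Riemannian metric $\mathfrak g_0$ for which $\theta^0$ is $1$-Lipschitz. By general position there are pairwise disjoint smooth circles $Z_v\subseteq M_v$ such that every point of $M_v$ has $\mathfrak g_0$-distance less than $1$ from $Z_v$.

For small $\eta>0$, the closed $\eta$-tubes around the circles $Z_v$ are disjoint and lie in the respective sets $M_v$. As $\eta\to0$, these tubes become locally almost isometric to round Euclidean cylinders. So we may assume that any path with ends outside their interiors can be replaced by a path that has the same ends, avoids their interiors, and is at most twice as long. Put $\theta=\theta^0$ outside the tubes, and
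\[
\theta=(1-\chi)\,\theta^0+\chi\,\mathbf e_v
\]
on the tube around $Z_v$. Here $\mathbf e_v$ is the unit vector for $v$, and $\chi$ is a smooth non-increasing function of the distance from $Z_v$ that equals $1$ near $Z_v$ and $0$ near the boundary of the tube. Then $\theta$ is again a partition of unity subordinate to the cover. We give $M$ the metric
\[
\mathfrak g=\theta^*\mathfrak g_{\mathrm{Eucl}}+\epsilon\,\mathfrak g_0 ,
\]
where $\epsilon>0$ is small.

Every coordinate $\theta_v$ is $1$-Lipschitz for $\mathfrak g$, and at every point one of them is at least $1/6$. Hence every open ball of radius $1/6$ lies in some $M_v$.

Since $\theta$ is constant on each $Z_v$, these circles have $\mathfrak g$-length at most $1$. A radial segment of a tube has $\mathfrak g$-length at most $\sqrt2+\eta+\sqrt\epsilon\,\eta\le2$. From any point of $M_v$ we can reach $Z_v$ in three steps. If the point lies in a tube, we first move radially to the boundary of that tube. We then move to the boundary of the tube around $Z_v$, along a path that avoids the interiors of all tubes. This path can be chosen of $\mathfrak g_0$-length at most $2(1+2\eta)\le3$, and thus of $\mathfrak g$-length at most $4$. Finally we move radially to $Z_v$. So $M_v$ has diameter at most $2\cdot8+1\le20$, which proves~\ref{M1}.
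\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\ge20$ be a constant as in Lemma~\ref{lem:modelX}. Put $D'=17cD$, and construct $X$ for an integer $n>6cD'+6$. Both $X$ and the manifold from Lemma~\ref{lem:modelM} are $c$-models. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, they have $\UW_1\ge D'$, and $\HW_1\le17c$ for all coefficients. Now divide all distances by~$17c$.
\end{proof}

\section{Other degrees and dimensions}\label{sec:other}

\subsection{Counterexamples in higher degrees}

We prove the last of our three theorems:

\MainThree*

\begin{proof}
Let $\eta\colon S^{k+1}\to S^k$ be the $(k-2)$-fold suspension of the Hopf map. We use the fact that $\Sq^2$ is non-zero on the bottom cohomology class modulo $2$ of the mapping cone of any suspension of the Hopf map~\cite[\S4.L]{Hat02}. Identify $S^k$ with the barycentrically subdivided boundary of the unit $(k+1)$-cube. Fix a finite simplicial complex $P\supseteq S^k$ of dimension $k+2$ that is homotopy equivalent, relative to $S^k$, to the mapping cone of $\eta$. For instance, cone off the domain in the simplicial mapping cylinder of a simplicial approximation of $\eta$.

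For an integer $R\ge1$, let $L$ be the boundary of $[-R,R]^{k+2}$, tiled by unit $(k+1)$-cubes. Let $A$ be the $k$-skeleton of this tiling. Obtain $X$ from $A$ by attaching a copy $P_\sigma$ of $P$ along $\partial\sigma$, for every $(k+1)$-cube $\sigma$. Give $X$ the path metric in which all simplices are regular with edges of length~$1$. Define $f\colon X\to L$ to be the identity on $A$, to send the other vertices of $P_\sigma$ to the centre of $\sigma$, and to be affine on simplices. There is a constant $c$, depending only on $k$, such that $f$ is $c$-Lipschitz as a map to $\R^{k+2}$ and every $P_\sigma$ has diameter less than $c$.

Let $z$ be a null-homologous $k$-cycle in $X$, and let $Z$ be the union of those $P_\sigma$ that meet its support. The pairs $(Z,Z\cap A)$ and $(X,A)$ have homology only in degree $k+2$. Since $\dim A=k$, the map
\[
H_k(Z;\Lambda)\cong H_k(Z\cap A;\Lambda)\longrightarrow H_k(A;\Lambda)\cong H_k(X;\Lambda)
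\]
is injective. Hence $z$ bounds in $Z$, and so $\HW_k(X;\Lambda)\le c$.

We claim that $f$ is not null-homotopic. As $f$ is the identity on $A$, its mapping cone $C_f$ is homotopy equivalent to that of the induced map $X/A\to L/A$. Up to homotopy and signs, this map is a wedge of copies of the suspension of $\eta$. Therefore $\Sq^2$ is injective on $H^{k+1}(C_f;\Z/2)$. If $f$ were null-homotopic, then $C_f$ would retract to the sphere $L$. Pulling back the generator of $H^{k+1}(L;\Z/2)$ would give a non-zero class that is killed by $\Sq^2$. This proves the claim.

We finish with the usual nerve argument. Suppose that $\UW_k(X)<R/c$. Take a cover $\cU$ as in Lemma~\ref{lem:cover}, a subordinate partition of unity $(\theta_U)$, and points $x_U\in U$. For every $x\in X$, the points $f(x_U)$ with $x\in U$ lie in the open ball of radius $R$ around $f(x)$, which misses the origin. So $f$ is homotopic in $\R^{k+2}\smallsetminus\{0\}$ to $\sum_U\theta_U f(x_U)$, and this map factors through a map from the nerve of $\cU$ to $\R^{k+2}\smallsetminus\{0\}$. The nerve has dimension at most $k$, so $f$ is null-homotopic, a contradiction. Thus $\UW_k(X)\ge R/c$. Choose $R\ge c^2D$ and divide all distances by $c$.
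\end{proof}

\subsection{Two cases in which the conjecture holds}

Neither the degree nor the dimension of the manifold in Theorem~\ref{thm:main} can be lowered:

\begin{proposition}\label{prop:true}
Every compact path metric space $X$ satisfies $\UW_0(X)\le2\HW_0(X;\Q/\Z)$. Every closed connected Riemannian surface $X$ satisfies $\UW_1(X)\le2\HW_1(X;\Q/\Z)$.
\end{proposition}

\begin{proof}
Let $x,y\in X$ realise the diameter $\Delta$, which is an upper bound for all Urysohn widths. The $0$-cycle $\frac12(x-y)$ bounds in a set only if that set contains a path from $x$ to $y$. So $\HW_0(X;\Q/\Z)\ge\Delta/2$.

If $X$ is a surface, choose a smooth domain $\Omega$ that contains $x$ but not $y$, and whose boundary has distance at least $\Delta/2-\epsilon$ from both. Every filling of $\partial(\frac12\Omega)$ differs from $\frac12\Omega$ by a $2$-cycle, whose local multiplicity is constant up to sign. So the multiplicities of the filling at $x$ and $y$ cannot both vanish, and its support contains one of these points. Hence $\HW_1(X;\Q/\Z)\ge\Delta/2-\epsilon$ for every $\epsilon>0$.
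\end{proof}

\end{document}
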